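\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\renewcommand{\P}{\mathbb P}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cO}{\mathcal O}
\newcommand{\cW}{\mathcal W}
\newcommand{\cH}{\mathcal H}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sec}{Sec}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{thm}{Theorem}[section]
\newtheorem{Lemma}[thm]{Lemma}
\newtheorem{Proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[thm]{Definition}
\newtheorem{Remark}[thm]{Remark}
\newtheorem{Notation}[thm]{Notation}

\begin{document}

\title{Complete families of rational and elliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the maximal dimension of a complete family of smooth rational or elliptic curves in $\P^n$, for every degree and every dimension of the linear span. For rational normal curves of degree $d\geq 2$ it is $n-d$, which answers a question of M. DeLand. We also obtain the maximal dimension for non-degenerate maps from $\P^1$ and for Veronese varieties.
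\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We compute the maximal dimension of a complete subvariety of the space of smooth curves of degree $d$ and genus $g\leq 1$ in $\P^n$, and of each of the strata on which the dimension of the linear span is constant.

The problem of deciding how large a complete family of smooth non-degenerate curves in $\P^n$ can be goes back to J. Harris, see \cite{HM98}. M.-C. Chang and Z. Ran studied it for space curves in \cite{CR85}, and proved the upper bound $n-2$ for non-degenerate immersed curves of positive genus in \cite{CR94}.

In genus zero, M. DeLand considered rational normal curves, that is smooth rational curves of degree $d$ spanning a $d$-plane of $\P^n$. He proved that a complete family of them has at most $n-1$ moduli if $d>2$ and at most $n$ moduli if $d=2$, and he left the optimal bound open \cite{DeL11}. For conics the optimal bound $n-2$ follows, by passing to the dual quadrics, from the theorem of W. Graham on symmetric maps of constant rank \cite{Gra05}, which extends work of B. Ilic and J. M. Landsberg \cite{IL99}.

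For a quasi-projective scheme $M$ let $\mu(M)$ be the maximal dimension of a complete subvariety of $M$. Let $\cH_{d,g,n}$ be the open subset of the Hilbert scheme of $\P^n$ parametrizing smooth connected curves of degree $d$ and genus $g$, and let $\cH^s_{d,g,n}\subseteq\cH_{d,g,n}$ be the locus of curves whose span has dimension exactly $s$. The following is the content of Theorem \ref{curves}.

\begin{thm}\label{A}
Let $g\in\{0,1\}$. If $3\leq s\leq\min\{n,d-g\}$ then
$$\mu(\cH^s_{d,g,n})=\min\{n+d-g-2s,\ n-3\}.$$
In particular, for $n\geq 3$ and $d-g\geq 3$, the maximal dimension of a complete family is
$$
\left\lbrace\begin{array}{ll}
n-d+g & \text{for linearly normal curves, if } d-g\leq n;\\
\min\{d-g-n,\ n-3\} & \text{for non-degenerate curves, if } d-g\geq n;\\
n-3 & \text{if no condition is imposed on the span.}
\end{array}\right.
$$
For conics and plane cubics it is $n-2$.
\end{thm}

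Hence the answer to DeLand's question is $n-d$ for all $2\leq d\leq n$. Theorem \ref{A} settles Harris's problem in genus at most one. We do not settle it in genus $g\geq 2$, where the polarized curves of a complete family need not be isomorphic and our argument does not apply.

The method also covers singular curves and some varieties of higher dimension. Let $M_{0,0}(\P^n,d)$ be the coarse moduli space of maps $\P^1\to\P^n$ of degree $d$. Propositions \ref{maps} and \ref{higher} give the following.

\begin{thm}\label{B}
Let $d\geq n\geq 2$. The maximal dimension of a complete subvariety of $M_{0,0}(\P^n,d)$ consisting of non-degenerate maps is $\min\{d-n,2n-2\}$. For non-degenerate immersions it is $\min\{d-n,n-2\}$.

Furthermore, let $Y\subset\P^N$ be a Veronese variety of degree at least two, and let $n\geq N$. The maximal dimension of a complete family of subvarieties of $\P^n$ projectively equivalent to $Y$ is $n-N$.
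\end{thm}

All the varieties above are linear projections of a fixed variety $Y\subset\P^N$. So a family over $B$ yields a vector bundle $\cW$ of rank $N+1$ and a map $\cW\to\cO_B^{n+1}$. When $\cW^*$ is ample and this map has constant rank, a topological argument due to R. Lazarsfeld bounds the dimension of $B$ \cite{Laz84}. This is the case for elliptic curves, but for rational curves $\cW^*$ is in general not ample. Using invariant theory we show that $\cO_{\P(\cW)}(1)$ is nevertheless semi-ample, and we locate the curves that it contracts. We then run Lazarsfeld's argument relative to the contracted locus.

\subsection*{Organization of the paper}
We work over $\C$, and $\P(W)$ denotes the space of lines in $W$. In Section \ref{sec1} we introduce families of linear projections and construct the contraction. In Section \ref{sec2} we prove two upper bounds for their dimension and show that the smaller one is attained. Finally, in Section \ref{sec3} we apply these results to curves, maps and Veronese varieties.

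\section{Families of linear projections}\label{sec1}

Let $W$ and $V$ be vector spaces of dimension $N+1$ and $n+1$. Fix a possibly disconnected reductive subgroup $G\subseteq GL(W)$ containing the homotheties, and a closed $G$-stable subvariety $Y\subseteq\P(W)$ spanning $\P(W)$. The group $G$ acts on $\Hom(W,V)$ by $g\cdot f=f\circ g^{-1}$.

\begin{Notation}
For a closed $G$-stable subvariety $\Sigma\subseteq\P(W)$ containing $Y$ we set
$$H_\Sigma=\{f\in\Hom(W,V)\ |\ \P(\ker f)\cap\Sigma=\emptyset\}\subseteq H_Y.$$
\end{Notation}

\begin{Lemma}\label{stab}
Every point of $H_Y$ has finite stabilizer. Furthermore, the $G$-orbits in $H_Y/\C^*\subseteq\P(\Hom(W,V))$ are affine, and closed in $H_Y/\C^*$.
\end{Lemma}
\begin{proof}
Let $f\in H_Y$ and let $\widehat Y\subseteq W$ be the cone over $Y$. Since $\widehat Y\cap\ker f=\{0\}$, the restriction of $f$ to $\widehat Y$ is finite. Choose a basis of $W$ contained in $\widehat Y$. An element of $G$ fixing $f$ maps each basis vector $y$ into the finite set $\widehat Y\cap f^{-1}(f(y))$. So the stabilizer is finite.

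Hence each orbit in $H_Y/\C^*$ is a quotient of the affine variety $G/\C^*$ by a finite group. These orbits are thus affine and all of the same dimension, and therefore they are closed.
\end{proof}

\begin{Definition}\label{fam}
A \textit{complete family of projections avoiding $\Sigma$} consists of an irreducible projective variety $B$, a principal $G$-bundle $P\to B$, and an equivariant morphism $\phi:P\to H_\Sigma$, such that the inverse image of each $G$-orbit lies over finitely many points of $B$. Its \textit{dimension} is $\dim(B)$. The family has \textit{span $s$} if all the maps $\phi(p)$ have rank $s+1$.
\end{Definition}

\begin{Notation}
Given such a family, let $\cW=(P\times W)/G$ be the associated vector bundle on $B$. The rule $(p,w)\mapsto\phi(p)(w)$ defines a map of vector bundles
$$F:\cW\longrightarrow V\otimes\cO_B.$$
For a closed $G$-stable subset $T\subseteq\P(W)$ we write $T_B=(P\times T)/G\subseteq\P(\cW)$.
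\end{Notation}

\subsection{The contracted locus}
For a one-parameter subgroup $\lambda$ of $G$, let $W_k(\lambda)\subseteq W$ be the subspace on which $\lambda(t)$ acts by $t^k$.

\begin{Definition}\label{defZ}
We denote by $Z\subseteq\P(W)$ the closure of the union of the linear spaces $\P(W_0(\lambda))$, where $\lambda$ runs over the non-trivial one-parameter subgroups of $G$ whose largest weight on $W$ is zero.
\end{Definition}

The set $Z$ is $G$-stable. It may be empty, and in this case we set $\dim(Z)=-1$.

\begin{Remark}\label{top}
If $k$ is the largest weight of $\lambda$ then $\P(W_k(\lambda))$ meets $Y$. Indeed, since $Y$ spans $\P(W)$, some $[y]\in Y$ has a non-zero component $y_k\in W_k(\lambda)$, and $[y_k]=\lim_{t\to\infty}[\lambda(t)y]$.
\end{Remark}

\begin{Lemma}\label{HM}
Let $f\in H_Y$ and $w\in W\setminus\{0\}$. The closure of the orbit of $(f,w)$ in $\Hom(W,V)\times W$ does not contain the origin. If $[w]\notin Z$ then this orbit is closed.
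\end{Lemma}
\begin{proof}
Let $O$ be the unique closed orbit in the closure of $G\cdot(f,w)$. By the Hilbert--Mumford criterion \cite[Theorem 1.4]{Kem78} there is a one-parameter subgroup $\lambda$ such that $\lim_{t\to 0}\lambda(t)\cdot(f,w)$ exists and lies in $O$.

The existence of $\lim_{t\to 0}f\circ\lambda(t)^{-1}$ means that $f$ vanishes on $W_k(\lambda)$ for all $k>0$. By Remark \ref{top}, $f$ does not vanish on the space of largest weight. So all the weights of $\lambda$ are non-positive. The existence of $\lim_{t\to 0}\lambda(t)w$ then forces $w\in W_0(\lambda)$. Hence the second component of the limit is $w$, and $O\neq\{0\}$.

Moreover, the largest weight of $\lambda$ is zero. So, if $[w]\notin Z$, then $\lambda$ is trivial and $(f,w)\in O$.
\end{proof}

\begin{Proposition}\label{contr}
For any complete family of projections avoiding $Y$ there are a morphism $\rho:\P(\cW)\to X$ onto a projective variety, an ample line bundle $A$ on $X$, and an integer $k>0$ such that:
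\begin{itemize}
\item[-] $\rho_*\cO_{\P(\cW)}=\cO_X$ and $\rho^*A\cong\cO_{\P(\cW)}(k)$;
\item[-] the restriction of $\rho$ to $\P(\cW)\setminus Z_B$ has finite fibers.
\end{itemize}
In particular, every complete irreducible curve on which $\cO_{\P(\cW)}(1)$ has degree zero is contained in $Z_B$.
\end{Proposition}
\begin{proof}
Let $R$ be the ring of $G$-invariant polynomials on $\Hom(W,V)\times W$. A homothety $t$ acts by $(f,w)\mapsto(t^{-1}f,tw)$. Therefore $R$ is generated by finitely many invariants $r_1,\dots,r_l$, where $r_i$ has bidegree $(k_i,k_i)$ with $k_i>0$. The function $(p,w)\mapsto r_i(\phi(p),w)$ descends to $\cW$ and gives a section of $\cO_{\P(\cW)}(k_i)$.

By Lemma \ref{HM} these sections have no common zero. So, if $k$ is a common multiple of the $k_i$, the sections $r_i^{k/k_i}$ define a morphism
$$\Phi:\P(\cW)\longrightarrow\P^{l-1}$$
with $\Phi^*\cO(1)\cong\cO_{\P(\cW)}(k)$.

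Fix $[c_1:\dots:c_l]\in\P^{l-1}$. After rescaling $w$, a point of the corresponding fiber of $\Phi$ is represented by a pair $(p,w)$ with $r_i(\phi(p),w)^{k/k_i}=c_i$ for all $i$. This leaves finitely many possibilities for the values of the $r_i$. If the point is not in $Z_B$ then the orbit of $(\phi(p),w)$ is closed by Lemma \ref{HM}. Since invariants separate closed orbits, only finitely many orbits arise in this way.

Let $G\cdot(f,w)$ be one of them. By Definition \ref{fam} the points of $\P(\cW)$ giving rise to it lie over finitely many $b\in B$. For each such $b$ choose $p\in P$ over $b$ with $\phi(p)=f$. The points in question over $b$ are represented by the pairs $(p,gw)$ with $g\cdot f=f$, and by Lemma \ref{stab} there are finitely many of them.

Hence $\Phi$ has finite fibers on $\P(\cW)\setminus Z_B$. To conclude, take for $\rho$ the first map in the Stein factorization of $\Phi$.
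\end{proof}

\section{The dimension of a complete family}\label{sec2}

We keep the notation of Section \ref{sec1}. The first bound does not require the span to be constant.

\begin{Proposition}\label{bound1}
Assume that $\Sigma$ is irreducible and not contained in $Z$. Then a complete family of projections avoiding $\Sigma$ has dimension at most $n-\dim(\Sigma)$.
\end{Proposition}
\begin{proof}
The map $F$ induces a morphism $\Sigma_B\to\P(V)$ which pulls back $\cO(1)$ to the restriction of $\cO_{\P(\cW)}(1)$. By Proposition \ref{contr} this morphism contracts no curve through a point of the non-empty open set $\Sigma_B\setminus Z_B$. Since $\Sigma_B$ has pure dimension $\dim(B)+\dim(\Sigma)$, this number is at most $n$.
\end{proof}

When $Z$ is empty, the proof of the next result is the argument of \cite{Laz84}. We will use Artin's vanishing theorem: a constructible sheaf on a complex affine variety $U$ has no cohomology in degree greater than $\dim(U)$ \cite[Theorem 3.1.13]{Laz04}.

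\begin{Proposition}\label{bound2}
Assume that $Z\subseteq\Sigma$ and $s>\dim(Z)$. Then a complete family of projections avoiding $\Sigma$ and of span $s$ has dimension at most $n+N-2s$.
\end{Proposition}
\begin{proof}
Set $m=\dim(B)$. Since $F$ has constant rank, its image $\mathcal I\subseteq V\otimes\cO_B$ is a subbundle of rank $s+1$. Consider the variety
$$U=\{([w],[h])\in\P(\cW)\times\P(V^*)\ |\ h(F(w))\neq 0\},$$
which has dimension $m+N+n$, and the morphism
$$
\begin{array}{ccc}
U & \longrightarrow & \P(\mathcal I^*)\\
([w],[h]) & \longmapsto & [h_{|\mathcal I}].
\end{array}
$$
Its fiber over $[\ell]\in\P(\mathcal I_b^*)$ is the product of affine spaces
$$\{w\in\cW_b\ |\ \ell(F(w))=1\}\times\{h\in V^*\ |\ h_{|\mathcal I_b}=\ell\}.$$
Splitting $\cW\to\mathcal I$ and $\mathcal I\to V\otimes\cO_B$ locally on $B$ we see that this morphism is locally trivial. So it is a homotopy equivalence. As $\P(\mathcal I^*)$ is projective of dimension $m+s$, we get
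$$H^{2(m+s)}(U,\Q)\neq 0.$$

Now, let $U_Z=U\cap(Z_B\times\P(V^*))$. Since $Z\subseteq\Sigma$, we have $F(w)\neq 0$ for all $[w]\in Z_B$. Hence $U_Z\to Z_B$ is a bundle of affine spaces of dimension $n$. Since $\dim(Z_B)<m+s$, we get $H^{2(m+s)}(U_Z,\Q)=0$. Denoting by $j:U\setminus U_Z\to U$ the inclusion, the exact sequence
$$H^{2(m+s)}(U,j_!\Q)\longrightarrow H^{2(m+s)}(U,\Q)\longrightarrow H^{2(m+s)}(U_Z,\Q)$$
yields
\begin{equation}\label{nonzero}
H^{2(m+s)}(U,j_!\Q)\neq 0.
\end{equation}

Take $\rho$, $A$ and $k$ as in Proposition \ref{contr}. The section $h(F(w))^k$ of $\cO_{\P(\cW)}(k)\boxtimes\cO(k)$ is the pull-back of a section of the ample line bundle $A\boxtimes\cO(k)$ on $X\times\P(V^*)$. Let $U'$ be the locus where the latter does not vanish. Then $U'$ is affine of dimension at most $m+N+n$, and $\rho\times\mathrm{id}$ restricts to a proper morphism $\sigma:U\to U'$.

By Proposition \ref{contr} the composition $\sigma\circ j$ has finite fibers. Therefore $R\sigma_*j_!\Q=R(\sigma\circ j)_!\Q$ is a constructible sheaf placed in degree zero. By Artin's theorem $H^i(U,j_!\Q)=0$ for $i>m+N+n$. Comparing with (\ref{nonzero}) we conclude that $2(m+s)\leq m+N+n$.
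\end{proof}

To produce families we compose two linear systems of matrices of maximal rank.

\begin{Proposition}\label{exist}
If $\dim(\Sigma)\leq s\leq\min\{n,N\}$ then there is a complete family of projections avoiding $\Sigma$, of span $s$, and of dimension $\min\{n+N-2s,\ n-\dim(\Sigma)\}$.
\end{Proposition}
\begin{proof}
In $\P(\Hom(W,\C^{s+1}))$ the maps that are not surjective form a closed subset of codimension $N-s+1$. Vanishing at a given point imposes $s+1$ conditions, so the maps whose kernel meets $\Sigma$ form a closed subset of codimension at least $s+1-\dim(\Sigma)$. Hence a general linear subspace $B_1$ of dimension $\min\{N-s,s-\dim(\Sigma)\}$ misses both. Similarly, a general linear subspace $B_2\subseteq\P(\Hom(\C^{s+1},V))$ of dimension $n-s$ consists of injective maps.

The variety $B=B_1\times B_2$ has the required dimension, and composition defines a morphism
$$\gamma:B\longrightarrow H_\Sigma/\C^*\subseteq\P(\Hom(W,V))$$
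whose values have rank $s+1$. It is finite since $\gamma^*\cO(1)=\cO(1,1)$.

Pull back the principal $\C^*$-bundle $H_\Sigma\to H_\Sigma/\C^*$ to $B$, and extend its structure group to $G$. This gives $P$ and $\phi$. By Lemma \ref{stab} the inverse image under $\gamma$ of an orbit is both closed in $B$ and affine. Hence it is finite.
\end{proof}

\begin{thm}\label{main}
Assume that $\Sigma$ is irreducible and that $Z\subsetneq\Sigma$. For $\dim(\Sigma)\le s\leq\min\{n,N\}$ the maximal dimension of a complete family of projections avoiding $\Sigma$ and of span $s$ is
$$\min\{n+N-2s,\ n-\dim(\Sigma)\}.$$
For $n\geq\dim(\Sigma)$, and with no condition on the span, it is $n-\dim(\Sigma)$.
\end{thm}
\begin{proof}
Since $\dim(Z)<\dim(\Sigma)\leq s$, the first claim follows from Propositions \ref{bound1}, \ref{bound2} and \ref{exist}. The second follows from Proposition \ref{bound1} and from Proposition \ref{exist} with $s=\dim(\Sigma)$.
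\end{proof}

\section{Curves, maps and Veronese varieties}\label{sec3}

Let $C$ be a smooth curve of genus $g\leq 1$ and $L$ a line bundle on $C$ of degree $d\geq g+2$. Set $W=H^0(C,L)^*$, so that $N=d-g$. Let $Y\subset\P(W)$ be the image of $C$, and $G\subset GL(W)$ the stabilizer of $Y$. Equivalently, $G$ is the automorphism group of the pair $(C,L)$.

\begin{Lemma}\label{Zcurves}
The group $G$ is reductive. If $g=0$ then $Z\subseteq Y$, and if $g=1$ then $Z=\emptyset$.
\end{Lemma}
\begin{proof}
If $g=0$ then $G$ is the image of $GL(2)$ in $GL(\Sym^d\C^2)$. The weights of a one-parameter subgroup $\lambda$ form an arithmetic progression with $d+1$ terms. If $\lambda$ is non-trivial and its largest weight is zero, this progression is not constant. So $\P(W_0(\lambda))$ is a single point, and by Remark \ref{top} it lies on $Y$.

If $g=1$ then $G/\C^*$ is finite. Hence every one-parameter subgroup consists of homotheties, and none is as in Definition \ref{defZ}.
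\end{proof}

\subsection{Smooth curves}
The secant variety $\Sec(Y)$ is irreducible of dimension $\min\{3,N\}$. A linear map $f:W\to V$ restricts to an embedding of $Y$ if and only if $f\in H_{\Sec(Y)}$.

\begin{thm}\label{curves}
Let $g\in\{0,1\}$. If $3\leq s\leq\min\{n,d-g\}$ then
$$\mu(\cH^s_{d,g,n})=\min\{n+d-g-2s,\ n-3\}.$$
Furthermore, $\mu(\cH_{d,g,n})=n-3$ if $n\geq 3$ and $d-g\geq 3$, while $\mu(\cH_{d,g,n})=n-2$ if $n\geq 2$ and $d-g=2$.
\end{thm}
\begin{proof}
By Lemma \ref{Zcurves} we may apply Theorem \ref{main} with $\Sigma=\Sec(Y)$, and it gives the numbers in the statement. So it is enough to pass from complete families of projections avoiding $\Sec(Y)$ to complete subvarieties of $\cH_{d,g,n}$ and back, preserving the dimension and the span.

A complete family of projections embeds $Y_B$ in $B\times\P(V)$, and thus defines a morphism $B\to\cH_{d,g,n}$. Two elements of $H_{\Sec(Y)}$ map $Y$ onto the same curve if and only if they lie in the same $G$-orbit. Hence this morphism is finite.

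Conversely, let $B\subseteq\cH_{d,g,n}$ be a complete irreducible subvariety. It is projective, being closed in the Hilbert scheme. Let $\mathcal C\to B$ be the universal curve and $\mathcal L=\cO_{\mathcal C}(1)$.

Assume that $g=0$. Then $(\mathcal C,\mathcal L)$ is \'etale locally isomorphic to the constant family with fiber $(\P^1,\cO(d))$. So the isomorphisms of pairs $(\P^1,\cO(d))\to(\mathcal C_b,\mathcal L_b)$ form a principal $G$-bundle $P\to B$. Each of them gives a linear map $V^*\to H^0(\P^1,\cO(d))$, and the transposes of these maps define $\phi:P\to H_{\Sec(Y)}$. Distinct points of $B$ give distinct orbits.

Assume that $g=1$. The $j$-invariant is constant on $B$, so all the curves $\mathcal C_b$ are isomorphic to a fixed curve $C$. Any two line bundles of degree $d$ on $C$ differ by a translation. Consider the scheme of isomorphisms $\alpha:C\to\mathcal C_b$. It is proper over $B$, since it is a torsor under an elliptic curve over the finite $B$-scheme of isomorphisms between the Jacobians. The closed subset defined by $\alpha^*\mathcal L_b\cong L$ has finite and non-empty fibers over $B$.

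We replace $B$ with an irreducible component of this subset dominating it. Then $\mathcal C\cong C\times B$, and by the see-saw principle $\mathcal L\cong L\boxtimes M$ for a line bundle $M$ on $B$. Hence $(\mathcal C,\mathcal L)$ is locally constant, and we construct $P$ and $\phi$ as before. The finiteness condition in Definition \ref{fam} holds since the new base is finite over the old one.
\end{proof}

\begin{Remark}
The locus $Z_B$ can not be disregarded in genus zero. Let $d\geq 3$ and $k\geq 2$, and embed $\P^k$ in $\P^{2k+1}$ by general forms of degree $d$. The images of the lines of $\P^k$ form a complete family of dimension $2k-2$, the largest allowed by Theorem \ref{curves}. Here $\cO_{\P(\cW)}(1)$ is not ample, since it is trivial on the fibers of $Y_B\to\P^k$.
\end{Remark}

\subsection{Maps from $\P^1$}
For $g=0$ the quotient stack $[H_Y/G]$ is the moduli stack of maps of degree $d$ from smooth rational curves to $\P^n$. A Noetherian Deligne--Mumford stack admits a finite surjection from a scheme \cite[Th\'eor\`eme 16.6]{LMB00}. Therefore, each complete irreducible subvariety of $M_{0,0}(\P^n,d)$ is the image, under a finite morphism, of the base of a complete family of projections avoiding $Y$.

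\begin{Proposition}\label{maps}
Let $d\geq n\geq 2$. The maximal dimension of a complete subvariety of $M_{0,0}(\P^n,d)$ is $\min\{d-n,n-2\}$ if its members are required to be non-degenerate immersions, and $\min\{d-n,2n-2\}$ if they are only required to be non-degenerate.
\end{Proposition}
\begin{proof}
The first claim is Theorem \ref{main} with $s=n$ and with $\Sigma$ the surface swept out by the tangent lines of $Y$.

Now, consider a complete family of projections avoiding $Y$ and of span $n$. Lemma \ref{Zcurves} and Proposition \ref{bound2} give $\dim(B)\leq d-n$.

The bound $\dim(B)\leq 2n-2$ is a form of Mori's bend and break, which we deduce from Proposition \ref{contr}. Assume that it fails. Then all the components of the fibers of
$$Y_B\times_B Y_B\longrightarrow\P(V)\times\P(V)$$
have positive dimension. So there is a complete irreducible curve $\Gamma$ in the fiber over a pair of distinct points $([v_1],[v_2])$. The pull-back of $\cW$ to $\Gamma$ has two sections $w_1,w_2$ generating the two tautological lines and satisfying $F(w_i)=v_i$.

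The nowhere vanishing section $w_1+w_2$ gives a morphism $\Gamma\to\P(\cW)$ along which $\cO_{\P(\cW)}(1)$ is trivial. Its image misses $Y_B\supseteq Z_B$, since $Y$ has no trisecant lines. By Proposition \ref{contr} this morphism is constant, and hence $\Gamma$ lies over a single point of $B$. This is impossible since each map of the family is finite.

Finally, let $\mathcal U$ be the tautological bundle on the Grassmannian $\mathbb G(1,n)$, and choose $n+1$ general forms of degree $d$ on $\P^n$. They define a finite morphism $\psi:\P^n\to\P^n$. They are also general sections of the globally generated bundle $\Sym^d\mathcal U^*$, which has rank $d+1$. So the locus of lines on which they become linearly dependent is empty or of codimension $d-n+1$.

A general complete intersection $B\subseteq\mathbb G(1,n)$ of dimension $\min\{d-n,2n-2\}$ misses this locus. The restrictions of $\psi$ to the lines in $B$ are non-degenerate maps of degree $d$. Since only finitely many lines have a given image, the induced morphism $B\to M_{0,0}(\P^n,d)$ is finite.
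\end{proof}

\subsection{Varieties of higher dimension}
The value $n-d$ for rational normal curves is an instance of the following result.

\begin{Proposition}\label{higher}
Let $Y\subset\P(W)$ be a non-degenerate subvariety with reductive stabilizer $G\subset GL(W)$, and assume that $G\cap SL(W)$ has a non-constant invariant on $W$. For $n\geq N$, let $M$ be the locus in the Hilbert scheme of $\P^n$ consisting of the images of $Y$ under linear embeddings $\P(W)\to\P^n$. Then $\mu(M)=n-N$.

In particular, this holds for Veronese varieties of degree at least two.
\end{Proposition}
\begin{proof}
Let $\lambda$ be as in Definition \ref{defZ}, and let $-c<0$ be the sum of its weights. Then $t\mapsto t^c\lambda(t)^{N+1}$ is a one-parameter subgroup of $G\cap SL(W)$ acting on $W_0(\lambda)$ with weight $c>0$. Hence every homogeneous invariant of positive degree vanishes on $W_0(\lambda)$, and so $Z\neq\P(W)$.

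Take $\Sigma=\P(W)$. Then $H_\Sigma$ is the set of injective maps. The morphism $H_\Sigma\to M$ is an equivariant map of homogeneous $GL(V)$-varieties whose fibers are free $G$-orbits, and so it is a principal $G$-bundle. The claim now follows from Theorem \ref{main}.

For the Veronese embedding of $\P^k$ of degree $d\geq 2$, the group $G$ is the image of $GL(k+1)$ in $GL(\Sym^d\C^{k+1})$, and a power of the discriminant is an invariant of $G\cap SL(W)$.
\end{proof}

\end{document}
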